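# Beilinson motives and the six operations: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Cisinski and Déglise on motives with rational coefficients. Beilinson motives carry the six operations, satisfy absolute purity, $h$-descent, finiteness and duality, and agree with the other models of rational motives. The main point is that finiteness and duality are two cases of one vanishing criterion. Its proof applies Gabber's local uniformization $d+1$ times to a scheme of dimension $d$, where any composite of $d+1$ locally zero morphisms vanishes.

# Introduction

## A. Historical background

Beilinson predicted a theory of motivic sheaves that behaves like $\ell$-adic sheaves and computes the graded pieces of rational $K$-theory. Voevodsky and Morel proposed several candidates. The work of Morel–Voevodsky [MV], Röndigs [Rö] and Ayoub [Ay] provided the six operations in stable homotopy theory for quasi-projective morphisms. Cisinski and Déglise [CD] then established the whole formalism with rational coefficients, and showed that the candidates agree.

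The hardest part of [CD] concerns constructible motives. The finiteness theorem is adapted from an argument of Gabber [ILO, Exp. XIII]. It runs an induction on codimension inside an induction on dimension, and needs a delicate geometric lemma [CD, §4.2]. Duality has a separate proof, through de Jong's equivariant alterations, over bases of dimension at most $2$. Cisinski [C2] later removed this restriction, using higher coherences for $f\mapsto f^!$.

## B. Beilinson motives

All schemes are noetherian and finite dimensional, apart from some auxiliary valuation rings and their extensions. Let $\mathrm{SH}_{\mathbf Q}(S)$ be the rational motivic stable homotopy category, and $H_{\mathrm B}$ the weight zero part of $KGL_{\mathbf Q}$. The category $\mathrm{DM}_{\mathrm B}(S)$ of *Beilinson motives* is the quotient of $\mathrm{SH}_{\mathbf Q}(S)$ by the objects $E$ such that $H_{\mathrm B}\otimes E=0$. The *constructible* motives form the thick subcategory $\mathrm{DM}_{\mathrm B,c}(S)$ generated by the $M_S(X)(n)$, for $X/S$ smooth and $n\in\mathbf Z$.

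**Theorem** (Cisinski–Déglise).

1. *Modules and $K$-theory* (see 2.1.3). The unit induces an isomorphism $\mathbf 1_+\simeq H_{\mathrm B}$, and $\mathrm{DM}_{\mathrm B}(S)\simeq \mathrm{SH}_{\mathbf Q}(S)_+\simeq H_{\mathrm B}\text{-mod}$. For $S$ regular,
$$\mathrm{Hom}_{\mathrm{DM}_{\mathrm B}(S)}(\mathbf 1,\mathbf 1(p)[q])\simeq Gr^p_\gamma K_{2p-q}(S)_{\mathbf Q}.$$
2. *Six operations* (see 1.2 and 2.2.1). There are adjunctions $(\otimes,\mathcal Hom)$ and $(f^*,f_*)$, as well as $(f_!,f^!)$ for $f$ separated of finite type. They are functorial in $f$ and satisfy base change, the projection formulas and localization. There is a map $f_!\to f_*$, invertible for $f$ proper. For $f$ smooth and separated of relative dimension $d$, one has $f^!\simeq f^*(d)[2d]$.
3. *Continuity* (see 1.3.1). If $S=\varprojlim S_\alpha$ with affine transition maps, then $\varinjlim \mathrm{DM}_{\mathrm B,c}(S_\alpha)\simeq \mathrm{DM}_{\mathrm B,c}(S)$.
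4. *Absolute purity* (see 2.3.1). For a closed immersion $i$ of codimension $c$ between regular schemes, $i^!\mathbf 1\simeq\mathbf 1(-c)[-2c]$ canonically.
5. *Descent* (see 3.1.3 and 3.2.2). Beilinson motives satisfy Galois excision and descent for $h$-hypercovers.
6. *Finiteness* (see 4.2.4). Over quasi-excellent schemes and morphisms of finite type, the six operations preserve constructible motives.
7. *Duality* (see 4.3.2). Let $S$ be regular and quasi-excellent, $K_S$ a $\otimes$-invertible motive, and $a:X\to S$ separated of finite type. Then $a^!K_S$ is a dualizing object of $\mathrm{DM}_{\mathrm B,c}(X)$. Duality exchanges $f^*$ with $f^!$, and $f_*$ with $f_!$.
8. *Comparison* (see 5.2.1 and 5.2.2). There are canonical equivalences
$$\mathrm{DM}_{\mathrm B}(S)\simeq D_{\mathbf A^1,\acute et}(S,\mathbf Q)\simeq \mathrm{DM}_{qfh,\mathbf Q}(S)\simeq \mathrm{DM}_{h,\mathbf Q}(S).$$
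For $S$ excellent and geometrically unibranch, these are also equivalent to Voevodsky's $\mathrm{DM}(S,\mathbf Q)$.

Assertion 7 has the generality of [C2]. Assertions 5 and 8 need no excellence hypothesis, except for transfers. The partial integral results of [CD] and its realization functors are separate theorems, which we do not treat.

## C. Detailed organization

Section 4 contains the main simplification, Proposition 4.1.3, which appears to be new. It gives both finiteness and duality, with no induction on codimension, no equivariant resolution, no hypercovers and no higher coherences for $f^!$. The idea of playing a split monomorphism against a factorization through a regular scheme is Gabber's. Iterating covers until a map vanishes is a device of Bhatt [Bh]. Lemma 4.1.2 is a variant of standard nilpotence arguments; see Khan [Kh, §1] for a tensor version.

Section 2 follows Arndt [Ar] in identifying $H_{\mathrm B}$ through the Snaith theorem. This avoids Landweber exactness, the homotopy $t$-structure and Morel's computation of $\pi_0$. We then split finite extensions by a short argument on $\mathbf P^1$, which replaces trace maps in $K$-theory. For absolute purity we use Déglise's formulation by deformation [D2, §1.3], which passes to direct factors. No Riemann–Roch argument is needed.

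Section 3 replaces the descent theory of [CD, §3] by one excision theorem and a computation on valuation rings, in the manner of [GK] and [Ke]. Khan [Kh] recently gave a direct proof of Čech $h$-descent. The comparison theorems require hypercovers, which we treat here.

Sections 1 and 5 follow the corresponding arguments of [CD] in condensed form, and we claim no novelty for them. They are included so that no theorem of [CD] has to be assumed. The external results we need are stated where they are used.

## Notations and conventions

We regard categories of motives as stable $\infty$-categories, and write $\mathbf T=\mathbf 1(1)[2]$. We write $Sch_S$ for the separated $S$-schemes of finite type, and $Sm_S$ for the smooth ones among them. For an action of a finite group $G$, the invariants $M^G$ are the direct factor cut out by averaging. They commute with all exact functors. An *alteration* is a proper, surjective, generically finite morphism $X'\to X$ of integral schemes. It satisfies $\dim X'\le\dim X$ [EGA IV, 5.6.5].

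# 1. The six operations on rational spectra

## 1.1. Recollections

**1.1.1.** The category $\mathrm{SH}_{\mathbf Q}(S)$ is obtained from the derived category of Nisnevich sheaves of $\mathbf Q$-vector spaces on $Sm_S$ by contracting $\mathbf A^1$ and inverting $\mathbf T$. We use the following facts from [MV], [Rö] and [Ay, §§1.4–1.7, 4.5].

(a) The functors $f^*$ are symmetric monoidal and have right adjoints $f_*$. For $f$ smooth they have left adjoints $f_\sharp$, which satisfy base change and the projection formula. The $M_S(X)(n)$ are compact generators. Thus constructible means compact, and each $f_*$ commutes with sums.

(b) For a closed immersion $i$ with open complement $j$, the functor $i_*$ is fully faithful and there are triangles
$$j_\sharp j^*\to \mathrm{id}\to i_*i^*,\qquad i_*i^!\to \mathrm{id}\to j_*j^* .$$
In particular, nil-immersions induce equivalences.

(c) If $s$ is a section of a smooth separated morphism $f$, then $f_\sharp s_*\simeq Th(N_s)\otimes-$. Thom spaces are $\otimes$-invertible, and these isomorphisms are compatible with composition.

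(d) For $p:\mathbf P^n_S\to S$, the canonical map $p_\sharp\to p_*(Th(T_p)\otimes-)$ is invertible.

## 1.2. Exceptional functors

**1.2.1.** Call a proper morphism $f$ *good* if, for $f$ and all its base changes, the exchange maps
$$g^*f_*\to f'_*g'^*,\qquad f_*M\otimes N\to f_*(M\otimes f^*N),\qquad g_\sharp f'_*\to f_*g'_\sharp$$
are invertible. Here $g$ is arbitrary in the first map and smooth in the last. Closed immersions are good by (b), and projective spaces are good by (d) and (a). Goodness is stable under composition and local on the target. Hence projective morphisms are good.

Let $f:X\to S$ be proper. By Chow's lemma there is a projective $p:X'\to X$, invertible over a dense open subscheme, with $fp$ projective. Let $i$ be the complementary closed immersion. By noetherian induction we may assume that $fi$ is good. Any object $M$ is an extension of $p_*p^*M$ by an object $i_*N$, and the same holds after any base change. The exchange maps for $f$ are invertible on these two objects, because $p$, $fp$, $i$ and $fi$ are good. So $f$ is good.

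**1.2.2.** By Nagata's theorem, a separated morphism of finite type factors as $f=pj$, with $j$ an open immersion and $p$ proper. Given 1.2.1, Deligne's gluing theorem [SGA4, XVII, 3.3.2] makes $f_!=p_*j_\sharp$ a $2$-functor in $f$. The map $j_\sharp\to j_*$ gives $f_!\to f_*$.

The functor $f_!$ satisfies base change and the projection formula, and commutes with the $g_\sharp$, since $p_*$ and $j_\sharp$ do. It commutes with sums, so it has a right adjoint $f^!$. The formulas involving $f^!$ follow by transposition.

Suppose that $f$ is smooth and separated, with diagonal $\Delta$. Then (c) gives a purity isomorphism, compatible with composition:
$$f_\sharp=f_\sharp\, pr_{2!}\,\Delta_!\simeq f_!\,pr_{1\sharp}\,\Delta_*\simeq f_!(Th(T_f)\otimes-).$$

**Lemma 1.2.3.** *The functor $f_!$ preserves constructible objects.*

*Proof.* It suffices to show that $f^!$ commutes with sums. This is local on the source and the target, so we may assume that $f$ is smooth or a closed immersion. These cases follow from 1.2.2 and 1.1.1(b). ∎

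## 1.3. Continuity

**Proposition 1.3.1.** *If $S=\varprojlim S_\alpha$ with affine transition maps, then the category of constructible objects over $S$ is the colimit of those over the $S_\alpha$.*

*Proof.* Consider idempotent complete, $\mathbf Q$-linear, stable symmetric monoidal $\infty$-categories with a symmetric monoidal functor from $Sm_S$. Require that $\varnothing$ go to $0$, that Nisnevich squares become cocartesian, that $\mathbf A^1$ become contractible, and that $\mathbf T$ become invertible. The compact objects of $\mathrm{SH}_{\mathbf Q}(S)$ form the initial such category, by the universal property of $\otimes$-inversion [Rob, §2].

Now $Sm_S=\varinjlim Sm_{S_\alpha}$, and every Nisnevich square descends to some $S_\alpha$ [EGA IV, 8.8.2, 8.10.5, 17.7.8]. So the colimit has the same universal property. ∎

# 2. Beilinson motives

## 2.1. The rational $K$-theory spectrum

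**2.1.1.** Since $\mathbf T$ is invertible, the symmetry of $\mathbf T\otimes\mathbf T$ is an element $\sigma\in\mathrm{End}(\mathbf 1)$ with $\sigma^2=1$. In Morel's notation, $\sigma=-\epsilon$. Its eigenspaces give $\mathbf 1=\mathbf 1_+\oplus\mathbf 1_-$ and
$$\mathrm{SH}_{\mathbf Q}(S)=\mathrm{SH}_{\mathbf Q}(S)_+\times \mathrm{SH}_{\mathbf Q}(S)_- .$$
All the operations of Section 1 respect this decomposition.

**2.1.2.** The canonical map $\mathbf P^1\simeq\Sigma\mathbf G_m\to B\mathbf G_m\simeq\mathbf P^\infty$ classifies $\mathcal O(\pm1)$. It defines a class $\beta:\mathbf T\to M(B\mathbf G_m)$. We use two results.

- *The Snaith theorem* [GS], [SØ]. There is an isomorphism of ring spectra $M(B\mathbf G_m)[\beta^{-1}]\simeq KGL$, under which $\beta$ is a Bott element.
- *The Adams decomposition* [Ri, §5.3]. One has $KGL_{\mathbf Q}=\bigoplus_n KGL^{(n)}$, where the Adams operation $\Psi^2$ acts on $KGL^{(n)}$ by $2^n$. Moreover $\Psi^2(\beta^n)=2^n\beta^n$. For $S$ regular, $\mathrm{Hom}(\mathbf 1[m],KGL^{(n)})=Gr_\gamma^nK_m(S)_{\mathbf Q}$. By definition, $H_{\mathrm B}=KGL^{(0)}$.

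**Theorem 2.1.3.** *In $\mathrm{SH}_{\mathbf Q}(S)_+$, the class $\beta$ induces an isomorphism of augmented commutative algebras*
$$\mathrm{Sym}(\mathbf T)=\bigoplus_{n\ge0}\mathbf T^{\otimes n}\simeq M(B\mathbf G_m).$$
*For all $n\in\mathbf Z$, the class $\beta^n$ induces an isomorphism $\mathbf 1_+(n)[2n]\simeq KGL^{(n)}$. Assertion 1 of the Theorem holds.*

*Proof.* We work in the plus part. Put $A=\mathbf T[-1]$, so that $M(\mathbf G_m)=\mathbf 1\oplus A$. Transpositions act on $\mathbf T^{\otimes n}$ by $1$, hence on $A^{\otimes n}$ by $-1$. So $\mathrm{Sym}^n\mathbf T=\mathbf T^{\otimes n}$, and $\mathrm{Sym}^nA=0$ for $n\geq2$. Therefore the map of augmented algebras $\mathrm{Sym}(A)\to M(\mathbf G_m)$ is invertible.

The functor $M$ commutes with bar constructions, and $\mathrm{Sym}$ commutes with pushouts. Thus
$$M(B\mathbf G_m)=\mathbf 1\otimes_{M(\mathbf G_m)}\mathbf 1\simeq\mathrm{Sym}(A[1])=\mathrm{Sym}(\mathbf T).$$
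Inverting $\beta$ gives $\mathbf 1_+\otimes KGL\simeq\bigoplus_{n\in\mathbf Z}\mathbf 1_+(n)[2n]$, where the $n$-th summand maps by $\beta^n$.

As $KGL$ is commutative, $\sigma\beta^2=\beta^2$. As $\beta$ is invertible, $\sigma$ acts on $KGL$ by $1$. Hence $\mathbf 1_-\otimes KGL=0$, and the sum above is all of $KGL_{\mathbf Q}$.

The class $\beta^n$ has eigenvalue $2^n$, so it lands in $KGL^{(n)}$. The isomorphism is thus diagonal for the two decompositions, and each of its components is invertible. In particular $H_{\mathrm B}=\mathbf 1_+$. The $H_{\mathrm B}$-acyclic objects form the minus part, and the $H_{\mathrm B}$-modules form the plus part. The formula for $K$-theory follows from 2.1.2. ∎

From now on we identify $\mathrm{DM}_{\mathrm B}$ with the plus part, and write $\mathbf 1$ for its unit.

## 2.2. Chern classes and finite extensions

**2.2.1.** Let $c:M(B\mathbf G_m)\to\mathbf T$ be the projection onto $\mathrm{Sym}^1$. It gives a class $c_1(L):M_S(X)\to\mathbf T$ for each line bundle $L$ on a smooth $S$-scheme $X$. Let $e$ be the augmentation. The product of $\mathrm{Sym}(\mathbf T)$, followed by $c$, equals $c\otimes e+e\otimes c$. Hence
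$$c_1(L\otimes L')=c_1(L)+c_1(L').$$

The class $c_1(\mathcal O(1))$ restricts to $\pm1$ on $\mathbf T\subset M(\mathbf P^1)$, so it defines an orientation. An orientation gives Thom isomorphisms $Th(E)\simeq\mathbf T^{\otimes \operatorname{rk}E}$, compatible with pullbacks and exact sequences [D1, §4]. Together with Section 1, this proves assertions 2 and 3.

**Lemma 2.2.2.** *Let $L/k$ be a finite field extension and $M\in \mathrm{DM}_{\mathrm B}(k)$. If $M_L=0$, then $M=0$.*

*Proof.* We may assume that $L$ is the residue field of a closed point $i:z\to\mathbf P^1_k$, of degree $n$. Let $\pi$ be the projection of $\mathbf P^1_k$, and put $f=\pi i$.

The bundle $\mathcal O(n)$ is trivial on $\mathbf P^1-z$. So $c_1(\mathcal O(1))=\frac1n c_1(\mathcal O(n))$ vanishes there. By localization, it factors as $\mathbf 1\to i_*\mathbf 1\to\mathbf T$. Applying $\pi_*$, we get
$$\mathbf 1\to f_*\mathbf 1\to\pi_*\mathbf T=\mathcal Hom(M(\mathbf P^1),\mathbf T)\to\mathcal Hom(\mathbf T,\mathbf T)=\mathbf 1 .$$
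The composite is $\pm1$ by 2.2.1. So $M$ is a direct factor of $M\otimes f_*\mathbf 1=f_*M_L$. ∎

## 2.3. Absolute purity

For regular schemes, $KGL$ represents $K$-theory compatibly with pullbacks [Ri], [C1], and $K$-theory is $\mathbf A^1$-invariant. For a closed immersion $W\subset X$ of regular schemes, Quillen's dévissage gives $K(W)\simeq K(X\text{ on }W)$. This is compatible with Tor-independent base change [Q], [TT, 3.18].

**Theorem 2.3.1.** *Let $i:Z\to S$ be a closed immersion of codimension $c$ between regular schemes. There is a canonical isomorphism $i^!\mathbf 1\simeq\mathbf 1(-c)[-2c]$.*

*Proof.* Let $\tilde\imath:\mathbf A^1_Z\to\tilde S$ be the deformation to the normal bundle $N$. The scheme $\tilde S$ is regular. The fibres of $\tilde\imath$ over $1$ and $0$ are $i$ and the zero section $s:Z\to N$, and both base changes are Tor-independent.

Let $\pi:\mathbf A^1_Z\to Z$ be the projection. Restriction to these two fibres gives maps
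$$i^!E_S\longleftarrow\pi_*\tilde\imath^{\,!}E_{\tilde S}\longrightarrow s^!E_N,\tag{2.3.1.1}$$
natural in $E\in\mathrm{SH}_{\mathbf Q}(\operatorname{Spec}\mathbf Z)$.

We claim that they are invertible for $E=KGL_{\mathbf Q}$. Smooth $Z$-schemes lift locally to $S$ [EGA IV, 18.1.1]. By this and Bott periodicity, it suffices to map into (2.3.1.1) from $M_Z(W)$, where $W=Z\times_SS'$ and $S'/S$ is smooth. With primes denoting base change to $S'$, we obtain the rationalization of
$$K(S'\text{ on }W)\leftarrow K(\tilde S'\text{ on }\mathbf A^1_W)\to K(N'\text{ on }W).$$
By dévissage this is $K(W)\leftarrow K(\mathbf A^1_W)\to K(W)$, where both maps are invertible.

The claim passes to the direct factor $\mathbf 1_+$ of $KGL_{\mathbf Q}$. Hence $i^!\mathbf 1\simeq s^!\mathbf 1$. By 1.1.1(c) and 2.2.1, this is $Th(N)^{-1}\simeq\mathbf 1(-c)[-2c]$. ∎

# 3. Descent

## 3.1. Galois excision

**Lemma 3.1.1.** *A constructible motive $M$ over $X$ which vanishes at every geometric point is zero.*

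*Proof.* We may assume that $X$ is reduced. Let $x$ be a generic point. By continuity, $M$ vanishes over a finite extension of $\kappa(x)$. By 2.2.2, it vanishes over $\kappa(x)$. By continuity again, it vanishes near $x$. We conclude by localization and noetherian induction. ∎

**Definition 3.1.2.** A *Galois square* consists of a proper morphism $f:Y\to X$, an action of a finite group $G$ on $Y$ over $X$, and a closed immersion $i:Z\to X$. We require that, over $U=X-Z$, the points of each geometric fibre of $f$ form exactly one $G$-orbit. We write $a:Z'=f^{-1}(Z)\to X$ for the induced map.

The condition holds in the setting of [CD, 4.4.1]. There $U$ is normal, $f$ is finite and surjective over $U$, and $f^{-1}(U)/G\to U$ is generically radicial. It must be understood that each component of $f^{-1}(U)$ dominates a component of $U$, as otherwise $X\sqcup\{x\}\to X$ would be a counterexample to excision. Normality then forces $f^{-1}(U)/G\to U$ to be radicial.

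**Theorem 3.1.3.** *For any Galois square and any $M\in \mathrm{DM}_{\mathrm B}(X)$, there is a canonical distinguished triangle*
$$M\to i_*i^*M\oplus(f_*f^*M)^G\to(a_*a^*M)^G\to M[1].$$

*Proof.* We must show that the evident commutative square is cartesian. By the projection formula, we may take $M=\mathbf 1$. The total fibre of the square is then constructible and commutes with base change. By 3.1.1, we may assume that $X$ is the spectrum of an algebraically closed field.

If $Z=X$, the assertion is clear. If $Z=\varnothing$, then $Y_{red}$ is a finite transitive $G$-set, so $(f_*\mathbf 1)^G=\mathbf 1$. ∎

## 3.2. Hypercovers

**3.2.1.** Let $F$ be a presheaf on $Sch_S$ with values in $D(\mathbf Q)$. Call $F$ *excisive* if it satisfies Nisnevich excision (including $F(\varnothing)=0$), and if
$$F(X)\simeq F(Z)\times_{F(Z')^G}F(Y)^G$$
for every Galois square. For an $S$-algebra $R$, let $F(R)$ be the colimit of the $F(X)$ over the maps $\operatorname{Spec}R\to X$. We use two results.

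- Excision for Nisnevich squares and abstract blow-up squares implies descent for $cdh$-hypercovers [V2].
- For $S$ separated, henselian valuation rings give a conservative family of points for the $cdh$-topology. Valuation rings with algebraically closed fraction field do so for the $h$-topology [GK, Thms. 2.3, 2.6].

**Theorem 3.2.2.** *A presheaf is excisive if and only if it satisfies descent for $h$-hypercovers. In particular, $X\mapsto R\mathrm{Hom}(\mathbf 1_X,E_X)$ satisfies such descent for every Beilinson motive $E$ over $S$.*

*Proof.* We may assume that $S$ is affine. Consider a Galois square and a valuation ring $R$ with algebraically closed fraction field. By the valuative criterion, the map
$$\big(Y(R)-Z'(R)\big)/G\to X(R)-Z(R)$$
is bijective. So the sequence
$$0\to\mathbf Q(Z')_G\to\mathbf Q(Z)\oplus\mathbf Q(Y)_G\to\mathbf Q(X)\to0$$
is $h$-locally exact. Hence $h$-hypersheaves are excisive.

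Conversely, let $F$ be excisive, and let $N$ be the fibre of the map from $F$ to its $h$-hypersheafification. Then $N$ is excisive, and its $h$-stalks vanish. Abstract blow-up squares are Galois squares with $G=1$, so $N$ is a $cdh$-hypersheaf. It remains to show that $N(R)=0$ for a henselian valuation ring $R$.

Let $\bar R$ be the integral closure of $R$ in an algebraic closure of its fraction field. It is a valuation ring, so $N(\bar R)=0$. It is the filtered union of finite $R$-algebras $W$ that are stable under conjugation. Each $W$ is torsion free, hence finite free over $R$.

Let $G$ be the finite group through which conjugation acts on $W$. As $R$ is normal, $W^G$ is radicial over $R$. So $G$ acts transitively on the geometric fibres of $\operatorname{Spec}W\to\operatorname{Spec}R$.

For a finite morphism $Y\to X$, this condition says that $Y\to X$ and $G\times Y\to Y\times_XY$ are surjective. It therefore descends to a model of finite type over $S$ [EGA IV, 8.8.2, 8.10.5]. Excision with $Z=\varnothing$ then gives $N(R)\simeq N(W)^G$. Thus $H^*N(R)$ injects into each $H^*N(W)$, and so into $H^*N(\bar R)=0$.

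The last assertion follows from 3.1.3. ∎

Applying this to all twists of $E$ and all smooth base changes gives $E\simeq\varprojlim_n p_{n*}p_n^*E$ for any $h$-hypercover $p_\bullet$ of $S$.

# 4. Constructible motives

## 4.1. A vanishing criterion

**4.1.1.** In this subsection, $\mathcal Q(X)$ denotes one of two triangulated categories:
$$\mathrm{DM}_{\mathrm B}(X)\qquad\text{or}\qquad \mathrm{DM}_{\mathrm B}(X)/\mathrm{DM}_{\mathrm B,c}(X).$$
The functors $f^*$, $j_\sharp$ for $j$ open, and $p_*$ for $p$ proper preserve constructible motives. So they act on $\mathcal Q$, with the same adjunctions and the same triangles $j_\sharp j^*\to\mathrm{id}\to i_*i^*$.

A morphism of $\mathcal Q(X)$ is *locally zero* if it vanishes on each member of a Zariski cover of $X$. This property is stable under pullback.

**Lemma 4.1.2.** *If $\dim X\le d$, then any composite $u_d\circ\dots\circ u_0$ of $d+1$ locally zero morphisms of $\mathcal Q(X)$ is zero.*

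*Proof.* We use induction on $d$, starting from $d=-1$, where $X$ is empty. Choose disjoint neighbourhoods of the generic points on which $u_d$ vanishes. Let $j$ be the inclusion of their union, and $i$ that of the closed complement, which has dimension $<d$.

Put $v=u_{d-1}\circ\dots\circ u_0:M\to N$. By induction $i^*v=0$. So $v$ factors through $j_\sharp j^*N\to N$. The composite of this last map with $u_d$ is transposed to $j^*u_d=0$. ∎

**Proposition 4.1.3.** *Let $B$ be a scheme. For each proper $B$-scheme $X$, suppose given an exact functor $\Phi_X:\mathrm{DM}_{\mathrm B,c}(X)\to\mathcal Q(X)$, and put $F_X=\Phi_X(\mathbf 1)$. For each morphism $q:Y\to X$ of proper $B$-schemes, suppose given an isomorphism*
$$\Phi_X(q_*\mathbf 1)\simeq q_*F_Y .$$
*Let $u_q:q^*F_X\to F_Y$ be the transpose of $F_X\to\Phi_X(q_*\mathbf 1)\simeq q_*F_Y$.*

*Assume that every integral $X$ has an alteration $p$ such that $u_p$ is locally zero. Then $F_X=0$ for all $X$.*

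The given isomorphisms need not satisfy any compatibility.

*Proof.* We use induction on the dimension. Suppose that $F_Y=0$ whenever $\dim Y<d$. Then $\Phi_X$ kills $q_*\mathbf 1$ for every such $q:Y\to X$. By 3.1.3, for any Galois square with $\dim Z<d$ and $\dim Z'<d$, we get
$$F_X\simeq\Phi_X(f_*\mathbf 1)^G.\tag{4.1.3.1}$$

Let $\dim X\le d$. Apply (4.1.3.1) with $G=1$, with $Y$ the disjoint union of the reduced irreducible components of $X$, and with $Z$ the union of their pairwise intersections. This reduces us to the case where $X$ is integral.

*Step 1. If $X$ is integral of dimension $\le d$ and $p:X'\to X$ is an alteration, then $F_X\to\Phi_X(p_*\mathbf 1)$ is a split monomorphism.*

Let $L$ be a normal closure of $k(X')/k(X)$, and $G$ its group of automorphisms. The conjugates of $\operatorname{Spec}L\to X'$ define an $L$-point of the fibre product $\prod_{g\in G}X'$ over $X$. Let $Y$ be its reduced closure. Then $f:Y\to X$ is an alteration with function field $L$. It factors through $p$, and $G$ acts on it by permuting the factors.

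The group $G$ is transitive on the geometric generic fibre. By Chevalley's constructibility theorem, it is transitive on all geometric fibres outside a nowhere dense closed subset $Z$. So (4.1.3.1) applies, and $F_X\to\Phi_X(f_*\mathbf 1)$ is a split monomorphism. This map factors through $\Phi_X(p_*\mathbf 1)$, which proves the claim.

*Step 2.* By hypothesis there is a tower of alterations
$$X=X_0\xleftarrow{p_0}X_1\xleftarrow{p_1}\cdots\xleftarrow{p_d}X_{d+1}$$
in which each $u_{p_n}$ is locally zero. All the $X_n$ have dimension $\le d$. Let $p:X_{d+1}\to X$ be the composite. By Step 1, the map
$$F_X\to p_{0*}F_{X_1}\to p_{0*}p_{1*}F_{X_2}\to\dots\to p_*F_{X_{d+1}}$$
is a split monomorphism. Its transpose is the composite of the pullbacks to $X_{d+1}$ of $u_{p_0},\dots,u_{p_d}$, which is zero by 4.1.2. Hence $F_X=0$. ∎

## 4.2. Finiteness

The hypothesis of 4.1.3 will be checked with the following result. It combines Gabber's weak local uniformization with the normal form of covers in the alteration topology [ILO, Exp. VII, Thm. 1.1; Exp. II, Thm. 3.2.1].

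**Theorem 4.2.1** (Gabber). *Let $X$ be integral and quasi-excellent, and let $Z\subsetneq X$ be closed. There are an alteration $p:X'\to X$ and a finite Zariski cover of $X'$ with the following property. For each member $V$ of the cover, $p|_V$ factors as*
$$V\xrightarrow{g}Y\xrightarrow{h}X,$$
*where $h$ is separated of finite type, $Y$ is regular, and $h^{-1}(Z)$ is the support of a strict normal crossing divisor, possibly empty.*

**Lemma 4.2.2.** *The thick category $\mathrm{DM}_{\mathrm B,c}(X)$ is generated by the $q_*\mathbf 1(n)$, for $q$ proper and $n\in\mathbf Z$.*

*Proof.* By Mayer–Vietoris, it is generated by the twists of the $f_\sharp\mathbf 1\simeq f_!\mathbf 1(d)[2d]$, where $f$ is smooth of relative dimension $d$ with affine source. Compactify $f$ and use the localization triangle. ∎

**Proposition 4.2.3.** *If $B$ is quasi-excellent and $j:U\to B$ is an open immersion, then $j_*\mathbf 1$ is constructible.*

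*Proof.* For a $B$-scheme $X$, let $j_X$ be the base change of $j$, and put $F_X=j_{X*}\mathbf 1$. Each $B$-morphism $g:V\to Y$ gives an exchange map $g^*F_Y\to F_V$. These maps are compatible with composition, and are invertible for open immersions.

Suppose first that $Y$ is regular and that the complement of $j_Y$ is a strict normal crossing divisor. For $i:Z\to Y$ closed, put $\Gamma_Z=i_*i^!\mathbf 1$. If $Z$ is regular, then $\Gamma_Z$ is constructible by 2.3.1. There are triangles
$$\Gamma_{Z_1\cap Z_2}\to\Gamma_{Z_1}\oplus\Gamma_{Z_2}\to\Gamma_{Z_1\cup Z_2}.$$
By induction on $r$, it follows that $\Gamma_Z$ is constructible whenever $Z$ is a union of $r$ regular closed subschemes with regular intersections. By localization, $F_Y$ is constructible.

We now apply 4.1.3 with $\mathcal Q=\mathrm{DM}_{\mathrm B}/\mathrm{DM}_{\mathrm B,c}$ and $\Phi_X=j_{X*}j_X^*$. The isomorphisms $\Phi_X(q_*\mathbf 1)\simeq q_*F_Y$ come from base change along $j_X$, and $u_q$ is the exchange map.

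Let $X$ be integral. If $U\times_BX$ is empty, take $p=\mathrm{id}$. Otherwise, apply 4.2.1 to its complement. On each $V$, the map $u_p$ factors through the constructible motive $g^*F_Y$. So it vanishes in $\mathcal Q(V)$.

We conclude that $F_B=0$ in $\mathcal Q(B)$. This means that $j_*\mathbf 1$ is constructible. ∎

**Theorem 4.2.4.** *Over quasi-excellent schemes and morphisms of finite type, the six operations preserve constructible motives.*

*Proof.* This is clear for $f^*$ and $\otimes$, and it is 1.2.3 for $f_!$. These three cases need no excellence.

For $f_*$, Lemma 4.2.2 reduces us to $f_*\mathbf 1$, and Mayer–Vietoris reduces us to $f$ separated. Write $f=pj$ with $j$ open and $p$ proper, and apply 4.2.3 and 1.2.3.

For $\mathcal Hom$, use the formula $\mathcal Hom(f_\sharp\mathbf 1,N)=f_*f^*N$.

For $f^!$, the question is Zariski local. So we may assume that $f$ is smooth or a closed immersion. These cases follow from 2.2.1 and from the triangle $i_*i^!\to\mathrm{id}\to j_*j^*$. ∎

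## 4.3. Duality

**4.3.1.** Let $S$ be regular and quasi-excellent, and let $K_S$ be $\otimes$-invertible. For $a:X\to S$ in $Sch_S$, put $K_X=a^!K_S$ and $D_X=\mathcal Hom(-,K_X)$. Let $\delta:\mathrm{id}\to D_XD_X$ be the biduality map. For $g:V\to Y$ in $Sch_S$, the projection formula gives
$$g_*D_V\simeq D_Yg_!,\qquad D_Vg^*\simeq g^!D_Y.\tag{4.3.1.1}$$

Suppose that $g$ is proper. The first isomorphism then comes from the symmetric pairing $g_*M\otimes g_*N\to g_*(M\otimes N)$ and the counit $g_*K_V\to K_Y$. By symmetry, the resulting isomorphism $g_*D_VD_V\simeq D_YD_Yg_*$ identifies $g_*\delta_M$ with $\delta_{g_*M}$.

Put $E_X=D_XD_X\mathbf 1=\mathcal Hom(K_X,K_X)$, and write $\delta_X:\mathbf 1\to E_X$ for the biduality map of the unit. For any $g$, applying $D_Y$ to the counit $g_!K_V\to K_Y$ gives a map $E_Y\to g_*E_V$. Let $e_g:g^*E_Y\to E_V$ be its transpose. These maps have three properties.

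(a) They are compatible with composition, since counits are. They are invertible for open immersions.

(b) One has $e_g\circ g^*\delta_Y=\delta_V$. Indeed, the identity of $K_Y$ is sent to the counit, which is transposed to the identity of $K_V$.

(c) For $g$ proper, $E_Y\to g_*E_V$ is the image of $\mathbf 1\to g_*\mathbf 1$ under $D_YD_Y$. Indeed, $D_Y$ sends $\mathbf 1\to g_*\mathbf 1$ to the counit.

Finally, $\delta_Y$ is invertible when $Y$ is regular. Locally, $Y$ is closed in an affine space over $S$. So $K_Y$ is locally $\otimes$-invertible, by 2.2.1 and 2.3.1.

**Theorem 4.3.2.** *For $X$ in $Sch_S$, the functor $D_X$ preserves constructible motives, and $\delta_M$ is invertible for $M$ constructible. On constructible motives,*
$$D_X(M\otimes D_XN)\simeq\mathcal Hom(M,N),$$
*and duality exchanges $f^*$ with $f^!$, and $f_*$ with $f_!$.*

*Proof.* The first assertion follows from 4.2.4. For the second, fix $B$ in $Sch_S$. We apply 4.1.3 with $\mathcal Q=\mathrm{DM}_{\mathrm B}$, and with $\Phi_X$ the cofibre of $\delta:\mathrm{id}\to D_XD_X$. Thus we have triangles
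$$\mathbf 1\xrightarrow{\delta_X}E_X\xrightarrow{\pi_X}F_X .$$
By 4.3.1 there are isomorphisms $\Phi_X(q_*\mathbf 1)\simeq q_*F_Y$ compatible with these triangles. By (c), they satisfy
$$u_q\circ q^*\pi_X=\pi_Y\circ e_q.$$

Let $X$ be integral. Take $p:X'\to X$ and $V\xrightarrow gY\xrightarrow hX$ as in 4.2.1, with $Z=\varnothing$. As $\delta_Y$ is invertible, we may define
$$r=g^*(\delta_Y^{-1}\circ e_h):(p^*E_X)|_V\to\mathbf 1_V .$$
By (a) and (b), we have on $V$
$$r\circ p^*\delta_X=\mathrm{id},\qquad e_p=\delta_V\circ r .$$
The first identity shows that $p^*\pi_X$ is a split epimorphism on $V$. The second gives
$$u_p\circ p^*\pi_X=\pi_V\circ\delta_V\circ r=0$$
on $V$. Hence $u_p|_V=0$.

By 4.1.3, all the $F_X$ vanish. So $\Phi_B$ kills the $q_*\mathbf 1(n)$, and therefore all constructible motives, by 4.2.2. This proves biduality.

It follows that $D_X(M\otimes D_XN)=\mathcal Hom(M,D_XD_XN)=\mathcal Hom(M,N)$. Two of the four exchange formulas are (4.3.1.1). The other two follow from these by biduality and 4.2.4. ∎

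# 5. Comparison theorems

## 5.1. Change of site

**5.1.1.** All sheaves are sheaves of $\mathbf Q$-vector spaces. For a topology $t$ on $Sch_S$, let $\underline{\mathrm{DM}}_t(S)$ be the derived category of $t$-sheaves, with $\mathbf A^1$ contracted and $\mathbf T$ inverted. Let $\mathrm{DM}_{t,\mathbf Q}(S)$ be the localizing subcategory generated by the twists of smooth schemes. The same construction gives $D_{\mathbf A^1,\acute et}(S,\mathbf Q)$ from étale sheaves on $Sm_S$. It gives $\mathrm{DM}(S,\mathbf Q)$ from Nisnevich sheaves with transfers on $Sm_S$.

For transfers we use two results.

- The presheaf $\mathbf Q^{tr}(X)$ of finite relative cycles is the $qfh$-sheafification of $\mathbf Q(X)$ [SV, 4.2.7, 4.2.12]. So $qfh$-sheaves have canonical transfers.
- Rational $qfh$-cohomology agrees with étale cohomology on normal schemes, and vanishes above the dimension on all schemes. Finite universal homeomorphisms are $qfh$-local isomorphisms [V1, 3.2.5, §3.4].

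**Lemma 5.1.2.** *The following canonical functors are fully faithful:*

(a) $\rho:\mathrm{SH}_{\mathbf Q}(S)\to\underline{\mathrm{DM}}_{Nis}(S)$;

(b) $\mathrm{DM}(S,\mathbf Q)\to\underline{\mathrm{DM}}_{qfh}(S)$, *for $S$ excellent and geometrically unibranch.*

*Proof.* On sheaves, each functor is a symmetric monoidal functor $\varphi$ whose right adjoint $\psi$ is restriction to $Sm_S$. The functor $\psi$ commutes with sums. The unit $\mathrm{id}\to\psi\varphi$ is invertible on representable sheaves; in case (b) this is the first result above.

The functor $\psi$ is exact. This is clear in case (a). In case (b), the normalization of a smooth $S$-scheme $X$ is a finite universal homeomorphism. So $H^1_{qfh}(X,F)=H^1_{\acute et}(X,F)$. This vanishes Nisnevich locally, since higher Galois cohomology is torsion.

Being lax monoidal, $\psi$ preserves $\mathbf A^1$-homotopies. The $\mathbf A^1$-equivalences are generated under colimits by the $\mathbf A^1$-homotopy equivalences $\mathbf Q(\mathbf A^1)\otimes M\to M$. So $\psi$ preserves $\mathbf A^1$-equivalences and descends to the $\mathbf A^1$-localizations. There the unit is invertible on generators, hence on all objects. Thus $\varphi$ is fully faithful before $\mathbf T$ is inverted.

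By finiteness of cohomological dimension, representable sheaves are compact generators on both sides. After inverting $\mathbf T$, their twists are compact generators. For $M$ and $N$ compact, the morphisms become $\varinjlim_n\mathrm{Hom}(M\otimes\mathbf T^{\otimes n},N\otimes\mathbf T^{\otimes n})$ [Ay, §4.3], [Rob, §2]. Hence $\varphi$ remains fully faithful. ∎

**Lemma 5.1.3.** *If $E\in\mathrm{SH}_{\mathbf Q}(S)$ satisfies étale descent, then $E_-=0$.*

*Proof.* Suppose first that $-1=u^2$ on $S$. Elementary matrices act trivially on $\mathbf T\otimes\mathbf T=M(\mathbf A^2/\mathbf A^2-0)$, by homotopy invariance. So the symmetry acts as $\mathrm{diag}(-1,1)$, and $\sigma$ is the action of $x\mapsto-x$ on $\mathbf T\subset M(\mathbf P^1)$. This automorphism of $\mathbf P^1$ is induced by $\mathrm{diag}(u,u^{-1})$, which is a product of elementary matrices. So $\sigma=1$ and $\mathbf 1_-=0$.

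In general, $E_-$ therefore vanishes on the closed subscheme $\{2=0\}$. It also vanishes on the étale cover $S[\frac12,\sqrt{-1}]$ of the open complement. By descent it vanishes on $S[\frac12]$, and by localization it is zero. ∎

## 5.2. Étale, $qfh$-, $h$- and Voevodsky motives

**Theorem 5.2.1.** *The canonical functors from $\mathrm{SH}_{\mathbf Q}(S)$ to $D_{\mathbf A^1,\acute et}(S,\mathbf Q)$, $\mathrm{DM}_{qfh,\mathbf Q}(S)$ and $\mathrm{DM}_{h,\mathbf Q}(S)$ kill the minus part. They restrict to equivalences on $\mathrm{DM}_{\mathrm B}(S)$.*

*Proof.* The category $D_{\mathbf A^1,\acute et}(S,\mathbf Q)$ is the reflective subcategory of spectra which satisfy descent for étale hypercovers. By 3.2.2 and 5.1.3, these are exactly the Beilinson motives.

Let $t=qfh$ or $h$. Then $\underline{\mathrm{DM}}_t(S)$ is the reflective subcategory of $\underline{\mathrm{DM}}_{Nis}(S)$ consisting of the objects with $t$-hyperdescent. Let $L_t$ be the reflection. The restriction to $Sm_S$ of such an object satisfies étale descent, so it lies in the plus part. By adjunction, $L_t\rho$ kills the minus part.

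Let $E$ be a Beilinson motive and $f:X\to S$ in $Sch_S$. The functor $\rho$ commutes with $f^*$. So 5.1.2(a), applied over $X$, gives, naturally in $X$,
$$R\mathrm{Hom}(\underline M_S(X),\rho E(n))=R\mathrm{Hom}(\mathbf 1_X,\rho f^*E(n))=R\mathrm{Hom}(\mathbf 1_X,E_X(n)).$$
By 3.2.2, $\rho E$ satisfies $t$-hyperdescent. Thus $L_t\rho=\rho$ on $\mathrm{DM}_{\mathrm B}(S)$, and this functor is fully faithful. It commutes with sums, so its image is the localizing subcategory generated by the twists of smooth schemes. ∎

The proof also shows that Beilinson motives are characterized among rational spectra by any one of étale, $qfh$- and $h$-descent.

**Corollary 5.2.2.** *If $S$ is excellent and geometrically unibranch, then adding transfers induces an equivalence $\mathrm{DM}_{\mathrm B}(S)\simeq \mathrm{DM}(S,\mathbf Q)$.*

*Proof.* The composite
$$\mathrm{SH}_{\mathbf Q}(S)\to \mathrm{DM}(S,\mathbf Q)\to\underline{\mathrm{DM}}_{qfh}(S)$$
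is $L_{qfh}\rho$, and its second functor is fully faithful by 5.1.2(b). By 5.2.1, the first functor kills the minus part and is fully faithful on the plus part. It commutes with sums and reaches the generators, so it is essentially surjective. ∎

This completes the proof of the Theorem.
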